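\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cont}[1]{\stackrel{#1}{\frown}}
\newcommand{\cvlaw}{\stackrel{\mathrm{law}}{\longrightarrow}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of Poisson convergence\\ on the free Poisson algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bourguin proved that, for a tamed and normalized sequence in a fixed free
Poisson chaos, convergence to the centered free Poisson law is decided by one
linear combination of the third and fourth moments. We give a short proof that
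uses only the isometry and the product formula for multiple integrals. The
integrals of the tensor powers of a kernel satisfy the free Charlier recurrence
up to an error, and the norm of this error is given exactly by the combination
of moments in question. The theorem follows by an induction that is the same
for even and odd orders. The recurrence also yields a bound on characteristic
functions that needs no tamedness and does not depend on the order of the chaos.
\end{abstract}

\section{Introduction and background}

\subsection{Overview}

The fourth moment theorem of Nualart and Peccati \cite{NuP} says that a
normalized sequence in a fixed Wiener chaos is asymptotically Gaussian exactly
when its fourth moments tend to $3$. Kemp, Nourdin, Peccati and Speicher
\cite{KNPS} found the free version, for Wigner integrals and semicircular
limits. Nourdin and Peccati \cite{NP} then treated free Poisson limits of Wigner
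integrals, and Bourguin and Peccati \cite{BP} treated semicircular limits of the
multiple integrals $I_q(f)$ with respect to a centered free Poisson measure. The
remaining case, in which both the random measure and the limit are free Poisson,
was settled by Bourguin. The terms in his statement are defined in
Section~\ref{sec:prelim}.

\begin{theorem}[Bourguin \cite{B}, Theorem 1.5]\label{thm:main}
Let $q\geq1$ and $\lambda>0$, and let $Z(\lambda)$ be a centered free Poisson
variable of rate $\lambda$. Suppose that $\{f_n\}\subset L^2(\R_+^q)$ is a tamed
sequence of mirror-symmetric kernels with $\|f_n\|^2=\lambda$ for all $n$, and
put $F_n=I_q(f_n)$. As $n\to\infty$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $F_n\cvlaw Z(\lambda)$;
\item[\rm(ii)] $\varphi(F_n^4)-2\varphi(F_n^3)\to
\varphi(Z(\lambda)^4)-2\varphi(Z(\lambda)^3)=2\lambda^2-\lambda$.
\end{enumerate}
\end{theorem}

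The proof in \cite{B} develops the method of \cite{NP}. It writes every moment
of $F_n$ as a sum of iterated contractions and separates the cases of even and
odd $q$. In each case it identifies the main terms with a count of non-crossing
partitions without singletons, and it removes the other terms with the diagram
formulae and estimates of \cite{BP}. The multidimensional extension by Gao and
Fang \cite{GF} follows the same method, and we know of no other proof.

The purpose of this note is to prove Theorem~\ref{thm:main} without sorting or
counting any of these terms. For $F=I_q(f)$ with $\|f\|^2=\lambda$, set
\begin{equation}\label{eq:defs}
\Delta(F)=\varphi(F^4)-2\varphi(F^3)-2\lambda^2+\lambda,
\qquad U_k=I_{kq}(f^{\otimes k})\quad(k\geq0),
\end{equation}
so that $U_0=1$ and $U_1=F$. Everything rests on the identity
\begin{equation}\label{eq:key}
\|FU_k-U_{k+1}-U_k-\lambda U_{k-1}\|_2^2=\lambda^{k-1}\Delta(F),
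\qquad k\geq1.
\end{equation}
For $k=1$ it comes from expanding a square. It extends to every $k$ because a
contraction of $f$ with $f^{\otimes k}$ can only reach the first tensor factor.
Under (ii), the $U_k$ therefore satisfy in the limit the recurrence of the
orthogonal polynomials of $Z(\lambda)$, and this determines all the moments.

Tamedness serves only to keep the moments of $F_n$ bounded. The next result,
which is not needed for Theorem~\ref{thm:main}, shows what remains without it.

\begin{theorem}\label{thm:quant}
Let $q\geq1$ and $F=I_q(f)$, where $f$ is bounded, has bounded support, is
mirror symmetric and satisfies $\|f\|^2=\lambda>0$. For every $t\in\R$,
\[
\bigl|\varphi(e^{itF})-\varphi(e^{itZ(\lambda)})\bigr|
\leq |t|\sqrt{2\Delta(F)/\lambda}.
\]
\end{theorem}

By L\'evy's continuity theorem, condition (ii) thus implies weak convergence of
the spectral measures even when the kernels are not tamed and $q$ varies with
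$n$. For semicircular limits of Wigner integrals, quantitative bounds have been
obtained through free Malliavin calculus; see \cite{BC,C}.

\begin{remark}
Several ingredients are due to others. The case $k=1$ of \eqref{eq:key} is the
computation behind \cite[Lemma~5.1]{NP} and \cite[Lemma~4.3]{B}. The proof of
\cite[Lemma~5.2]{NP} tracks tensor products through the main terms and
identifies the limit by comparison with an exactly free Poisson example. An
indicator kernel is used for that comparison in \cite[Lemma~4.4]{B}, as it is
here. The recurrence without error term defines the free Charlier polynomials,
whose connection with free Poisson integrals is known \cite{A,BP}. Reading a
limit law off an asymptotic three-term recurrence is the principle of the
quantum decomposition method \cite{HO}. What we believe to be new is the
identity \eqref{eq:key} for all $k$, and its use in place of the moment
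expansion.
\end{remark}

\subsection{Plan}

Section~\ref{sec:prelim} contains the definitions and the standard facts on
multiple integrals that we use. Theorems~\ref{thm:main} and~\ref{thm:quant} are
proved in Section~\ref{sec:proofs}. They rely on two lemmas proved in
Section~\ref{sec:lemmas}, namely the identity \eqref{eq:key} and the boundedness
of moments.

\section{Preliminaries}\label{sec:prelim}

\subsection{Kernels and tamed sequences}

A \emph{kernel} of order $p\geq1$ is a bounded measurable function
$g\colon\R_+^p\to\mathbb C$ with bounded support, and a kernel of order $0$ is a
scalar. We write $\|g\|$ for the $L^2$ norm with respect to Lebesgue measure.
Put $g^*(t_1,\dots,t_p)=\overline{g(t_p,\dots,t_1)}$, and call $g$
\emph{mirror symmetric} if $g=g^*$ almost everywhere.

Let $f$ have order $q$. The $mq$ variables of $f^{\otimes m}$ form $m$
consecutive groups of size $q$, one for each copy of $f$. Let $\Pi(m,q)$ be the
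finite set of partitions of these variables in which no block contains two
variables of the same group. For $\sigma\in\Pi(m,q)$, identifying the variables
within each block turns $f^{\otimes m}$ into a function $f_\sigma$ of $|\sigma|$
variables.

\begin{definition}[\cite{BP,B}]
A sequence $\{f_n\}$ of kernels of order $q$ is \emph{tamed} if
\[
\sup_n\int_{\R_+^{|\sigma|}}|f_n|_\sigma<\infty
\qquad\text{for all $m\geq2$ and $\sigma\in\Pi(m,q)$.}
\]
\end{definition}

\subsection{The free Poisson algebra}

Let $(\mathscr A,\varphi)$ be a tracial $W^*$-probability space, with
$\|X\|_2=\varphi(X^*X)^{1/2}$. As in \cite{B,BP,NP}, \emph{convergence in law}
means convergence of all moments. Let $\hat N$ be a centered free Poisson
measure on $\R_+$ with Lebesgue control. In particular, $\hat N([0,\lambda])$
has the law of $Z(\lambda)$.

For kernels $g$ and $h$ of orders $p$ and $p'$, the arc and star contractions
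are
\begin{align*}
(g\cont{r}h)(x,y)&=\int_{\R_+^r}g(x,s_r,\dots,s_1)\,h(s_1,\dots,s_r,y)\dd s,\\
(g\star_r^{r-1}h)(x,u,y)&=\int_{\R_+^{r-1}}
g(x,u,s_{r-1},\dots,s_1)\,h(s_1,\dots,s_{r-1},u,y)\dd s,
\end{align*}
where $1\leq r\leq p\wedge p'$, $x\in\R_+^{p-r}$, $y\in\R_+^{p'-r}$ and
$u\in\R_+$. We also set $g\cont{0}h=g\otimes h$.

The multiple integrals with respect to $\hat N$ are constructed in
\cite[Section~3]{BP}, from which we take the following facts. The map
$g\mapsto I_p(g)$ is linear and sends kernels of order $p$ to bounded operators.
It satisfies $I_0(c)=c$, $I_1(\one_A)=\hat N(A)$ and $I_p(g)^*=I_p(g^*)$. It
also satisfies the \emph{isometry}
\begin{equation}\label{eq:iso}
\varphi\bigl(I_p(g)^*I_{p'}(h)\bigr)=
\begin{cases}\int_{\R_+^p}\bar g\,h&\text{if }p=p',\\ 0&\text{if }p\neq p',\end{cases}
\end{equation}
and the \emph{product formula}
\begin{equation}\label{eq:prod}
I_p(g)I_{p'}(h)=\sum_{r=0}^{p\wedge p'}I_{p+p'-2r}\bigl(g\cont{r}h\bigr)
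+\sum_{r=1}^{p\wedge p'}I_{p+p'-2r+1}\bigl(g\star_r^{r-1}h\bigr).
\end{equation}
In particular, $\varphi$ vanishes on integrals of positive order, and $I_p(g)$
is self-adjoint when $g$ is mirror symmetric.

\section{Proof of the main results}\label{sec:proofs}

We realize the limit as $Z=I_1(e)$ with $e=\one_{[0,\lambda]}$, and put
$C_k=I_k(e^{\otimes k})$. Since $e^2=e$, the product formula gives the exact
recurrence
\begin{equation}\label{eq:model}
ZC_0=C_1,\qquad ZC_k=C_{k+1}+C_k+\lambda C_{k-1}\quad(k\geq1).
\end{equation}
Comparing this with \eqref{eq:key} for $f=e$, we see that $\Delta(Z)=0$. This is
the equality stated in (ii).

\subsection{Proof of Theorem \ref{thm:main}}

Convergence of all moments gives (ii) at once. Conversely, assume (ii), that is,
$\Delta(F_n)\to0$. Write $U_{n,k}=I_{kq}(f_n^{\otimes k})$. We prove by
induction on $m\geq0$ that
\begin{equation}\label{eq:claim}
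\varphi(F_n^mU_{n,k})\longrightarrow\varphi(Z^mC_k)
\qquad\text{for every }k\geq0.
\end{equation}
The case $k=0$ of \eqref{eq:claim} is (i).

If $m=0$, both sides equal $1$ for $k=0$ and vanish for $k\geq1$. Suppose that
\eqref{eq:claim} holds for some $m$. For $k=0$, we have
\[
\varphi(F_n^{m+1}U_{n,0})=\varphi(F_n^mU_{n,1})
\longrightarrow\varphi(Z^mC_1)=\varphi(Z^{m+1}C_0).
\]
For $k\geq1$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:key} give
\[
\Bigl|\varphi(F_n^{m+1}U_{n,k})
-\varphi\bigl(F_n^m(U_{n,k+1}+U_{n,k}+\lambda U_{n,k-1})\bigr)\Bigr|^2
\leq\varphi(F_n^{2m})\,\lambda^{k-1}\Delta(F_n).
\]
The right side tends to $0$, because $\varphi(F_n^{2m})$ is bounded in $n$ by
Lemma~\ref{lem:moments}. The induction hypothesis and \eqref{eq:model} now yield
\[
\varphi(F_n^{m+1}U_{n,k})\longrightarrow
\varphi\bigl(Z^m(C_{k+1}+C_k+\lambda C_{k-1})\bigr)=\varphi(Z^{m+1}C_k).
\]
This is \eqref{eq:claim} for $m+1$. \qed

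\begin{remark}
The theorem also holds if (i) is read as weak convergence of the spectral
measures. Convergence of moments implies weak convergence because the limit law
has compact support. The converse holds because Lemma~\ref{lem:moments} makes
every power uniformly integrable.
\end{remark}

\subsection{Proof of Theorem \ref{thm:quant}}

Let $F$ and $Z$ act on $L^2(\mathscr A,\varphi)$ by left multiplication. The
closed span $\mathcal K$ of the $C_k$ is invariant under $Z$ by
\eqref{eq:model}. By \eqref{eq:iso}, the families $(C_k)$ and $(U_k)$ are both
orthogonal, with $\|C_k\|_2^2=\|U_k\|_2^2=\lambda^k$. Hence $WC_k=U_k$ defines
an isometry $W\colon\mathcal K\to L^2(\mathscr A,\varphi)$ with $W1=1$.

The bounded operator $E=FW-WZ$ on $\mathcal K$ satisfies $EC_0=0$ and $EC_k=R_k$
for $k\geq1$, with $R_k$ as in Lemma~\ref{lem:key}. By that lemma, $R_k$ and
$R_l$ involve different orders, and so are orthogonal, whenever $|k-l|\geq2$.
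Splitting a finite sum $\xi=\sum_kc_kC_k$ into its even and odd terms, we obtain
\[
\|E\xi\|_2^2\leq2\sum_{k\geq1}|c_k|^2\lambda^{k-1}\Delta(F)
\leq\frac{2\Delta(F)}{\lambda}\,\|\xi\|_2^2.
\]
The derivative of $s\mapsto e^{isF}We^{i(t-s)Z}$ is $ie^{isF}Ee^{i(t-s)Z}$.
Integrating from $0$ to $t$ gives
\[
\|e^{itF}W-We^{itZ}\|\leq|t|\,\|E\|\leq|t|\sqrt{2\Delta(F)/\lambda}.
\]
It remains to note that $\langle e^{itF}W1,1\rangle=\varphi(e^{itF})$ and
$\langle We^{itZ}1,1\rangle=\langle We^{itZ}1,W1\rangle=\varphi(e^{itZ})$. \qed

\begin{remark}
For convergence of moments, tamedness cannot simply be dropped. Take $q=1$ and,
for large $n$,
$f_n=\one_{[0,\lambda-n^{-3}]}+n\one_{(\lambda,\lambda+n^{-5}]}$. Then
$\|f_n\|^2=\lambda$, and \eqref{eq:key} gives
$\Delta(F_n)=\|f_n^2-f_n\|^2\leq1/n$. However, the component of order one of
$F_n^3$ is $I_1(f_n^3+2\lambda f_n)$, so $\varphi(F_n^6)\geq\int f_n^6\geq n$.
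\end{remark}

\section{Auxiliary lemmas}\label{sec:lemmas}

\begin{lemma}\label{lem:key}
Let $f$ be a mirror-symmetric kernel of order $q\geq1$ with $\|f\|^2=\lambda$.
With $F=I_q(f)$ and the notation \eqref{eq:defs}, define
\[
R_k=FU_k-U_{k+1}-U_k-\lambda U_{k-1},\qquad k\geq1.
\]
Then $\|R_k\|_2^2=\lambda^{k-1}\Delta(F)$. Moreover, $R_k$ is a sum of multiple
integrals of orders strictly between $(k-1)q$ and $(k+1)q$.
\end{lemma}

\begin{proof}
Consider first $R_1=F^2-F-\lambda-U_2$. In the expansion \eqref{eq:prod} of
$F^2$, the only term of order $2q$ is $U_2$. The only term of order $0$ is
$f\cont{q}f$, which equals $\lambda$ by mirror symmetry. So $R_1$ involves only
the orders $1,\dots,2q-1$, and is orthogonal to $U_2$. Using
$\|U_2\|_2^2=\lambda^2$, $\varphi(F)=0$ and $\varphi(F^2)=\lambda$, we find
\[
\|R_1\|_2^2=\varphi\bigl((F^2-F-\lambda)^2\bigr)-\lambda^2
=\varphi(F^4)-2\varphi(F^3)+(1-2\lambda)\lambda=\Delta(F).
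\]

For general $k$, define a linear map $T$ on finite sums of multiple integrals by
\[
T\,I_p(g)=I_{p+q}(g\otimes f),\qquad p\geq0.
\]
By \eqref{eq:iso}, $T$ is well defined and $\|TX\|_2^2=\lambda\|X\|_2^2$. Also
$TU_j=U_{j+1}$ for all $j\geq0$. In the expansion \eqref{eq:prod} of $FU_k$, the
index $r$ runs up to $q$, just as it does for $F^2$. A contraction of index
$r\leq q$ acts on the first $r$ variables of $f^{\otimes k}$, and these all
belong to the first factor. Thus
\[
f\cont{r}f^{\otimes k}=(f\cont{r}f)\otimes f^{\otimes(k-1)},\qquad
f\star_r^{r-1}f^{\otimes k}=(f\star_r^{r-1}f)\otimes f^{\otimes(k-1)}.
\]
Summing over $r$ gives $FU_k=T^{k-1}(F^2)$, and therefore
\[
R_k=T^{k-1}(F^2-U_2-U_1-\lambda U_0)=T^{k-1}R_1.
\]
Each application of $T$ multiplies the squared norm by $\lambda$ and raises all
orders by $q$, so both assertions follow from the case $k=1$.
\end{proof}

The second lemma is a crude form of the diagram formula of \cite{BP}. We include
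a direct proof.

\begin{lemma}\label{lem:moments}
If $\{f_n\}$ is a tamed sequence of kernels of order $q$, then
$\sup_n|\varphi(I_q(f_n)^m)|<\infty$ for every $m\geq0$.
\end{lemma}

\begin{proof}
Only $m\geq2$ needs an argument. Let $f$ be a kernel of order $q$. By induction
on $m\geq1$, the power $I_q(f)^m$ is a sum of at most $(2q+1)^{m-1}$ multiple
integrals, each of whose kernels is obtained from some $f_\sigma$,
$\sigma\in\Pi(m,q)$, by integrating out some of the variables. Indeed, by
\eqref{eq:prod}, multiplying such an integral by $I_q(f)$ produces at most
$2q+1$ terms. Each term identifies distinct variables of the new copy of $f$
with distinct variables of the old kernel, and integrates some of them. No block
can therefore receive two variables from the same copy.

Applying $\varphi$ leaves only the terms of order zero, each of which has the
form $\int f_\sigma$. Hence
\[
|\varphi(I_q(f)^m)|\leq(2q+1)^{m-1}\max_{\sigma\in\Pi(m,q)}\int|f|_\sigma ,
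\]
and the right side is bounded along a tamed sequence.
\end{proof}

\begin{remark}
Wigner integrals $I_q^S(f)$ satisfy \eqref{eq:iso}, and they satisfy
\eqref{eq:prod} without the star contractions. The proof of Lemma~\ref{lem:key}
applies to them unchanged, for any mirror-symmetric $f\in L^2(\R_+^q)$. The
operator norm bound $\|I_q^S(f)\|_{\mathrm{op}}\leq(q+1)\|f\|$ of \cite{BS}
replaces Lemma~\ref{lem:moments}. The induction of Section~3.1 therefore also
proves the theorem of Nourdin and Peccati \cite[Theorem~1.4]{NP}.
\end{remark}

\end{document}
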